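\documentclass[11pt,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{Heavy quark energy loss without a fitted radiative factor:\\ an all-order formula with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves for the radiative energy loss of a heavy quark in a uniform Quark-Gluon Plasma to all orders in multiple scattering. The soft-gluon rate equation is kept complete, with the dead cone, the thermal gluon mass and a general collision kernel. We show that the mean loss $W$ is exactly the average of an error function over four-dimensional Brownian paths. Replacing the path by its mean gives an explicit integral $W_0$, and we prove that $\frac{17}{18}W_0\le W\le W_0$ at every Lorentz factor, for every dipole potential that increases no faster than quadratically. The all-order loss is thus known to within 3\% without solving any equation. A similar bound holds for the quenching exponent that determines the nuclear modification factor ($R_{AA}$), including stimulated emission and absorption. Together with the Braaten--Thoma collisional term, the result gives the total leading-order energy loss in the heavy quark limit with no adjustable radiative factor.
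\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

At the temperatures reached in heavy-ion collisions, strongly interacting matter forms a Quark-Gluon Plasma (QGP). Charm and bottom quarks are created before this plasma and keep their identity while they cross it. The suppression of their spectra, measured by the nuclear modification factor $R_{AA}$, therefore records how much energy the medium takes from them. They lose this energy in elastic collisions and by radiating gluons.

Rahimi Nezhad, Taghavi-Shahri, Mehrabi Pari and Javidan \cite{Source} compared three collisional formulas \cite{Bjorken,TG,BT} with LHC data. They found that the Braaten--Thoma formula \cite{BT} does best at intermediate $P_T$, and that a global fit does not separate the three. In their analysis a single-scattering radiative term is multiplied by a free factor $k$, whose fitted value ranges from 1 to 3.3. The radiative term is therefore a main obstacle to a sharper comparison.

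The collisional side is well understood at weak coupling \cite{BT,MT,PP}, and the full distribution of momentum transfers at order $g^4$ has recently been obtained \cite{DS1,DS2,JP}. However, radiation becomes equally important once the Lorentz factor $\gamma=E/M$ reaches $1/g$ \cite{PS}. At the same point successive scatterings begin to interfere, which is the Landau--Pomeranchuk--Migdal (LPM) effect. The equation that describes this is known \cite{BDMPS,Zakharov,AMY1}. It has been treated in the single-scattering approximation \cite{DH}, in the harmonic approximation \cite{Migdal,ASW}, by expanding around the harmonic solution \cite{MehtarTani,BMT,Blok}, and numerically \cite{CG,AAD,LMS}. A recent approach writes the spectrum as an average over Gaussian scattering centers \cite{Calvo}. For the total loss of a heavy quark, parametric estimates give a linear growth with $\gamma$, followed by a $\gamma^{2/3}$ law \cite{DK,PS}. To our knowledge, no explicit formula with a proven error covers these two regimes and the crossover between them.

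In this article we obtain such a formula. The main observation is that the oscillations of the LPM spectrum disappear when the gluon energy is integrated first. What remains is a positive and concave functional of the dipole potential, which can be bounded tightly from both sides. Section \ref{sec:methods} sets out the framework and its assumptions. Section \ref{sec:results} presents the results and compares them with the usual approximations, and Section \ref{sec:summary} concludes. The proofs are in the appendix.

\section{Methods}\label{sec:methods}

\subsection{System evolution}

We consider a quark of mass $M$ and velocity $v$ in a plasma of temperature $T(\tau)$, at fixed coupling $\alpha_s=g^2/4\pi$. As in Refs.~\cite{BT,DS2}, we take the heavy quark limit, in which $M$ is large at fixed $\gamma$ and one interaction removes a small fraction of the energy. As in Ref.~\cite{Source}, the rates are those of a uniform plasma at the local temperature. This requires gluon formation times to be short compared with the expansion time and the path length.

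In a Fokker--Planck description the drag coefficient is $A=-p^{-1}dE/dx$, and the diffusion coefficient is usually fixed by Einstein's relation $D=TAE$. We calculate the radiative part of $dE/dx$, and also the quantity that replaces $A$ and $D$ when the Fokker--Planck truncation is not made.

\subsection{Energy loss approaches}

Let $m_D^2=g^2T^2(1+n_f/6)$, $C_F=4/3$ and $C_A=3$. For $E\ll M^2/T$ the collisional loss is \cite{BT}
\begin{equation}\label{eq:BT}
-\Big(\frac{dE}{dx}\Big)_{\rm coll}=\frac{\alpha_sC_Fm_D^2}{2}\,\rho_{\rm coll},\qquad
\rho_{\rm coll}=\Big[\frac1v-\frac{1-v^2}{2v^2}\ln\frac{1+v}{1-v}\Big]
\ln\frac{2^{n_f/(6+n_f)}\sqrt3\,B(v)\gamma T}{m_D},
\end{equation}
where $B(v)$ is the function given there, which lies between $0.60$ and $0.74$.

Let $I(\omega)$ be the rate of gluon emission per unit gluon energy $\omega$, without the Bose factor. For $\omega\ll E$ it is \cite{BDMPS,Zakharov,ASW}
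\begin{equation}\label{eq:realtime}
\omega I(\omega)=\frac{2\alpha_sC_F}{\omega^2}\,{\rm Re}\int_0^\infty dt\;
\nabla_{\bm x}\!\cdot\!\nabla_{\bm y}\big[K(\bm x,\bm y;t)-K_0(\bm x,\bm y;t)\big]_{\bm x=\bm y=0}.
\end{equation}
Here $K$ is the propagator of the two-dimensional Hamiltonian $(-\nabla^2+\mu^2)/2\omega-iV(b)$, $K_0$ is its value at $V=0$, and
\begin{equation}
\mu^2=m^2+\omega^2/\gamma^2
\end{equation}
contains the gluon mass $m>0$ and the dead cone. The time integral stands for the resolvent,
\begin{equation}\label{eq:rate}
\omega I(\omega)=\frac{4\alpha_sC_F}{\omega}\,{\rm Im}\;\nabla_{\bm x}\!\cdot\!\nabla_{\bm y}
\Big[\frac1{-\nabla^2+\mu^2-2i\omega V}-\frac1{-\nabla^2+\mu^2}\Big]_{\bm x=\bm y=0}.
\end{equation}
This is the soft-gluon limit of the integral equation of Ref.~\cite{AMY1}, with the quark mass included, and it is our starting point.

Emission is weighted by $1+n$ and absorption by $n$, where $n=(e^{\omega/T}-1)^{-1}$. The net radiative loss per unit time is therefore
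\begin{equation}
W=\int_0^\infty d\omega\,\omega I(\omega).
\end{equation}

The dipole potential is related to the gluon collision kernel $C(q)$ by
\begin{equation}\label{eq:V}
V(b)=\int\frac{d^2q}{(2\pi)^2}\,C(q)\big(1-e^{i\bm q\cdot\bm b}\big).
\end{equation}
We call a continuous potential, positive for $b>0$, \emph{admissible} if
\begin{equation}\label{eq:adm}
V(b)\ \text{is nondecreasing},\qquad V(b)/b^2\ \text{is nonincreasing},\qquad \int_0^1\frac{V(b)}{b^2}\,db<\infty .
\end{equation}
The first two conditions hold for every positive superposition of the functions $1-e^{-b^2/4t}$. The class includes the Gyulassy--Wang potential \cite{GW} and the harmonic potential $V=\hat q b^2/4$. It also includes the leading-order hard-thermal-loop (HTL) case \cite{AGZ},
\begin{equation}\label{eq:HTL}
C(q)=\frac{g^2C_AT\,m_D^2}{q^2(q^2+m_D^2)},\qquad m^2=\frac{m_D^2}{2}.
\end{equation}

\subsection{Nuclear modification factor}

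Suppose that the quark spectrum falls locally as $e^{-\nu E}$ with $0<\nu<1/T$. Suppose also that $\nu$ and the rates vary little over the energy that is lost. Independent interactions then give the standard quenching formula \cite{BDMS}
\begin{equation}\label{eq:RAA}
R_{AA}\simeq\exp\Big[-\int d\tau\,\big(\Phi_{\rm coll}+\Phi\big)\Big].
\end{equation}
The collisional exponent $\Phi_{\rm coll}$ follows from the kernel of Refs.~\cite{DS1,DS2}. The radiative exponent is
\begin{equation}\label{eq:Phi}
\Phi=\int_0^\infty d\omega\,I(\omega)\big[(1+n)(1-e^{-\nu\omega})+n(1-e^{\nu\omega})\big]
=\int_0^\infty d\omega\,\chi(\omega)\,\omega I(\omega),
\end{equation}
with
\begin{equation}\label{eq:chi}
\chi(\omega)=\frac{2}{\omega\coth\frac{\nu\omega}{2}+\omega\coth\frac{(1/T-\nu)\omega}{2}} .
\end{equation}
The symmetry $\nu\to1/T-\nu$ is the equilibration condition of Ref.~\cite{RSW}. The Fokker--Planck equation with Einstein's relation amounts to replacing $\chi(\omega)$ by $\chi(0)=\nu(1-\nu T)$.

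\section{Results and Discussion}\label{sec:results}

Let $\bm B_u$, $0\le u\le1$, be a Brownian bridge in four dimensions that starts and ends at the origin. Its components are independent, each with covariance $2u(1-u')$ for $u\le u'$. Brackets denote the average over these paths. Define
\begin{equation}\label{eq:Y}
Y(s)=\int_0^1du\;V\big(\sqrt s\,|\bm B_u|\big),\qquad \bar V(s)=\langle Y(s)\rangle .
\end{equation}
The mean is explicit, because $|\bm B_u|^2$ is distributed as $8u(1-u)Z$, where $Z$ has the density $4ze^{-2z}$:
\begin{equation}\label{eq:Vbar}
\bar V(s)=\int_0^1du\int_0^\infty dz\;4ze^{-2z}\,V\big(\sqrt{8su(1-u)z}\big).
\end{equation}
The following three theorems hold for every admissible potential, every $m>0$ and every $\gamma$.

\medskip
\noindent\textbf{Theorem 1 (exact solution).} \emph{To all orders in multiple scattering,}
\begin{equation}\label{eq:exact}
W=\frac{\alpha_sC_F}{2}\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s}\,\big\langle\erf\big(\gamma\sqrt s\,Y(s)\big)\big\rangle .
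\end{equation}

\noindent\textbf{Theorem 2 (explicit formula).} \emph{Let}
\begin{equation}\label{eq:W0}
W_0=\frac{\alpha_sC_F}{2}\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s}\,\erf\big(\gamma\sqrt s\,\bar V(s)\big).
\end{equation}
\emph{Then}
\begin{equation}\label{eq:main}
\tfrac{17}{18}\,W_0\le W\le W_0 .
\end{equation}
\emph{In particular, $\frac{35}{36}W_0$ differs from $W$ by at most $W/34$, which is less than 3\%. Moreover,}
\begin{equation}\label{eq:slope}
\frac23\le\frac{d\ln W}{d\ln\gamma}\le1 .
\end{equation}

\noindent\textbf{Theorem 3 (quenching exponent).} \emph{For $0<\nu<1/T$ let}
\begin{equation}\label{eq:Phi0}
\Phi_0=\frac{\alpha_sC_F}{\pi}\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s}\int_0^\infty\frac{d\omega}{\omega}\,
\chi(\omega)\,e^{-s\omega^2/\gamma^2}\sin\big(2\omega s\bar V(s)\big).
\end{equation}
\emph{Then $\frac{59}{64}\Phi_0\le\Phi\le\Phi_0$.}

\medskip
The constants are uniform, so the bounds hold along any cooling history $T(\tau)$ with $\nu T(\tau)<1$. If $R_0=\exp(-\int d\tau\,\Phi_0)$, the radiative factor in Eq.~(\ref{eq:RAA}) obeys
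\begin{equation}\label{eq:Rbound}
R_0\le R_{AA}^{\rm rad}\le R_0^{\,59/64}.
\end{equation}
For example, $R_0=0.40$ confines the all-order value to the interval from $0.40$ to $0.43$.

For the HTL kernel the radiative loss, in units of $\alpha_sC_Fm_D^2$, depends on the single variable
\begin{equation}
\eta=\frac{\alpha_sC_AT}{m_D}\,\gamma ,
\end{equation}
which is of order $g\gamma$. Appendix D gives $W_0=\frac12\alpha_sC_Fm_D^2\,\rho_0(\eta)$, where
\begin{align}
\rho_0(\eta)&=\int_0^\infty\frac{d\sigma}{\sigma^2}\,e^{-\sigma/2}\,\erf\big(\eta\sqrt\sigma\,U(\sigma)\big),\label{eq:rho0}\\
U(\sigma)&=\int_0^1du\,\Big[\ln y+\gamma_E+(1+y)e^yE_1(y)\Big]_{y=\sigma u(1-u)} .\label{eq:U}
\end{align}
Here $E_1$ is the exponential integral and $\gamma_E$ is Euler's constant.

At leading order the collision term is the sum of screened elastic scattering and collinear radiation, both with unit coefficient \cite{AMY2}. The total loss is then
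\begin{equation}\label{eq:total}
\boxed{\;-\frac{dE}{dx}=\frac{\alpha_sC_Fm_D^2}{2}\big[\rho_{\rm coll}+\rho_{\rm rad}(\eta)\big],\qquad
\tfrac{17}{18}\,\rho_0(\eta)\le\rho_{\rm rad}(\eta)\le\rho_0(\eta).\;}
\end{equation}
The range of Eq.~(\ref{eq:total}) follows from the usual power counting. For $\gamma\ll1/g$ radiation is a higher-order correction, so the failure of the collinear approximation at small $\gamma$ does not affect the leading order. For $\gamma\gtrsim1/g$ the dominant gluons are collinear, with $\omega\sim\gamma Q$ and transverse momentum $Q\sim m_D\max(1,\eta^{1/3})$, up to logarithms. Recoil is negligible if $Q\ll M$, and the HTL kernel applies if $Q\ll T$. For larger $Q$, the theorems apply unchanged to any admissible potential that includes the hard scatterings.

Two limits are evaluated in closed form in Appendix D. The first is the single-scattering term $W_1$, which is the part of Eq.~(\ref{eq:exact}) linear in $V$. For the HTL kernel it gives $\rho_{\rm rad}\simeq c_1\eta$ at small $\eta$, with
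\begin{equation}\label{eq:c1}
c_1=\sqrt2\Big(1+\frac{\ln2}{2}\Big)+\frac{\ln2\,\ln(1+\sqrt2)}{2}+\sum_{j=0}^\infty\frac{2^{-j-1/2}}{(2j+1)^2}=2.966 .
\end{equation}
The second is the harmonic potential with $m\to0$, which describes the deep LPM regime:
\begin{equation}\label{eq:deep}
W=-\frac83\,\zeta\Big(-\frac13\Big)\,\alpha_sC_F(\hat q\gamma)^{2/3}=0.7396\,\alpha_sC_F(\hat q\gamma)^{2/3}.
\end{equation}
This fixes the coefficient of the law estimated in Refs.~\cite{DK,PS}.

\begin{table}[h]
\centering
\caption{Comparison of the approaches to the radiative loss.}\label{tab:compare}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Approach} & HTL, $\eta\to0$: & Harmonic, $m\to0$: & Ratio to the exact loss,\\
 & $\rho_{\rm rad}/\eta$ & $W/[\alpha_sC_F(\hat q\gamma)^{2/3}]$ & any admissible $V$\\
\hline
Single scattering & 2.966 & divergent & unbounded\\
\hline
Eq.~(\ref{eq:W0}) & 2.966 & 0.7549 & from 1 to $18/17$\\
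\hline
Exact, Eq.~(\ref{eq:exact}) & 2.966 & 0.7396 & 1\\
\hline
\end{tabular}
\end{table}

Table \ref{tab:compare} shows that $W_0$ is exact in the first limit and 2\% high in the second. The upper constant in Eq.~(\ref{eq:main}) is thus optimal, and the lower constant, $0.944$, cannot be raised above $0.980$.

These results have three consequences for comparisons with data. First, a constant factor cannot correct the single-scattering term. The ratio $W/W_1$ decreases with $\gamma$ and tends to zero, since $\erf(x)/x$ does. Equation (\ref{eq:total}) supplies the energy dependence that such a factor misses.

Second, the mass dependence is confined to a window that does not depend on the kernel. For two heavy quarks of equal energy in the same medium, Eq.~(\ref{eq:slope}) gives
\begin{equation}
\frac{M_c}{M_b}\le\frac{W_b}{W_c}\le\Big(\frac{M_c}{M_b}\Big)^{2/3}.
\end{equation}

Third, an uncertainty in the kernel is never amplified. By Eq.~(\ref{eq:exact}), $W$ is an increasing and concave functional of $V$. If $V(b)$ is known within a factor $1\pm\epsilon$ at every $b$, then $W$ is known within the same factor.

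\section{Summary and Conclusions}\label{sec:summary}

We have expressed the all-order radiative loss of a heavy quark as a positive path average and reduced it to an explicit integral with an error below 3\%. The bound holds from single scattering to the deep LPM regime, for all admissible potentials. The radiative quenching exponent, including thermal emission and absorption, is fixed within an 8\% interval. With these results the total leading-order loss, Eq.~(\ref{eq:total}), contains no fitted factor.

The error bounds refer to the solution of Eq.~(\ref{eq:rate}). They do not cover the approximations behind that equation or behind Eq.~(\ref{eq:RAA}). Higher orders in $g$ are absent. Recoil is neglected, which is a better approximation for bottom than for charm. Finite-size effects are also neglected, and they can change the mass dependence when the formation length reaches the size of the plasma \cite{AZ}. We have made no fit to data, so we do not claim a new empirical ranking of the collisional formulas. Such a ranking can now be attempted with the radiative term held fixed, in the range where these conditions are met.

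\appendix
\section*{Appendix}

\noindent\textbf{A. Path representation and proof of Theorem 1.}
It is known that the LPM equation becomes a Schr\"odinger problem with a real potential at imaginary frequency \cite{BFLM}. Here we keep $\omega$ real and use a proper-time representation instead. The operator $H=-\nabla^2+\mu^2-2i\omega V$ has real part at least $\mu^2>0$, so $H^{-1}=\int_0^\infty ds\,e^{-sH}$.

Only angular momentum $\pm1$ contributes to $\nabla_{\bm x}\cdot\nabla_{\bm y}$ at the origin. In two dimensions,
\[
\nabla^2\big[x_i\varphi(b)\big]=x_i\big(\varphi''+3\varphi'/b\big),\qquad b=|\bm x| .
\]
On this sector $H$ therefore acts as the radial part of the same operator in four dimensions. Comparing the integration measures shows that the kernel of $e^{-sH}$ in this sector is $2\pi\,\bm x\cdot\bm y$ times the angle-averaged four-dimensional kernel. At the origin, the Feynman--Kac formula gives the latter as $(4\pi s)^{-2}e^{-s\mu^2}\langle e^{2i\omega sY(s)}\rangle$. Hence
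\[
\nabla_{\bm x}\!\cdot\!\nabla_{\bm y}\,e^{-sH}\Big|_{\bm x=\bm y=0}=\frac{e^{-s\mu^2}}{4\pi s^2}\big\langle e^{2i\omega sY(s)}\big\rangle .
\]
Subtracting the free term and using Eq.~(\ref{eq:rate}), we find
\begin{equation}\label{eq:spec}
\omega I(\omega)=\frac{\alpha_sC_F}{\pi\omega}\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s-s\omega^2/\gamma^2}\big\langle\sin\big(2\omega sY(s)\big)\big\rangle .
\end{equation}

Since $|\sin x|\le|x|$, the joint integral over $\omega$, $s$ and the paths is bounded in absolute value by a multiple of $\int ds\,s^{-3/2}e^{-m^2s}\bar V(s)$. This is finite by Eqs.~(\ref{eq:adm}) and (\ref{eq:Vbar}), so the integrals may be taken in any order. We use
\[
\int_0^\infty\frac{d\omega}{\omega}\,e^{-a\omega^2}\sin(2\omega S)=\frac\pi2\erf\frac{S}{\sqrt a}.
\]
For every $\delta\ge0$ this gives
\begin{equation}\label{eq:J}
J(\delta)\equiv\int_0^\infty d\omega\,e^{-\delta\omega^2}\omega I(\omega)
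=\frac{\alpha_sC_F}{2}\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s}\Big\langle\erf\frac{sY(s)}{\sqrt{\delta+s/\gamma^2}}\Big\rangle .
\end{equation}
Theorem 1 is the case $\delta=0$. \hfill$\square$

\bigskip
\noindent\textbf{B. Fluctuations of the path average.}
Let $\xi_s=Y(s)/\bar V(s)$, which has mean one. Let $Z_1,Z_2,\dots$ be independent copies of $Z$, so that $\langle Z_j\rangle=1$ and $\langle e^{-tZ_j}\rangle=(1+t/2)^{-2}$. Define
\[
\xi_*=0.64\,Z_1+0.26\,Z_2+0.10\,Z_3 .
\]

\medskip
\noindent\textbf{Lemma 1.} \emph{For every admissible $V$ and all $s,a>0$,}
\begin{equation}\label{eq:L1a}
\langle\erf(a\xi_s)\rangle\ge\langle\erf(a\xi_*)\rangle .
\end{equation}
\emph{Furthermore, with $\psi$ the digamma function and $\epsilon_0=\ln4-\psi(4)=0.130\ldots$,}
\begin{equation}\label{eq:L1b}
\langle-\ln\xi_*\rangle\le\epsilon_0,\qquad\langle\xi_*\ln\xi_*\rangle\le\tfrac14-\epsilon_0 .
\end{equation}

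\noindent\emph{Proof.} Write $\phi(\xi)=\erf(a\xi)$, which is concave for $\xi\ge0$.

\emph{Step 1: reduction to a quadratic functional.} This step is a direct version of a comparison principle of M\"uller and Scarsini \cite{MS}. Put $r_u=|\bm B_u|^2$ and $f(r)=V(\sqrt{sr})/\bar V(s)$, so that $\xi_s=\int_0^1f(r_u)\,du$. The function $f$ is nondecreasing and $f(r)/r$ is nonincreasing. Define
\[
c(u)=\frac{\langle f(r_u)\rangle}{\langle r_u\rangle},\qquad
\xi'=\int_0^1c(u)\,r_u\,du,\qquad S_\theta=(1-\theta)\xi_s+\theta\xi' .
\]
For $0\le\theta\le1$,
\begin{equation}\label{eq:interp}
\frac{d}{d\theta}\langle\phi(S_\theta)\rangle=\int_0^1du\,\big\langle\phi'(S_\theta)\,[c(u)r_u-f(r_u)]\big\rangle .
\end{equation}

Given $r_u=r$, the radial paths on the two sides of $u$ are independent Bessel bridges from $\sqrt r$ to $0$. Two such bridges with different starting points can be run independently until they meet, and together afterwards. They then remain ordered. Now $S_\theta$ is an increasing functional of the radial path and $\phi'$ is decreasing. Hence the conditional mean $\varphi(r)$ of $\phi'(S_\theta)$, given $r_u=r$, is nonincreasing in $r$.

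The function $c(u)r-f(r)$ has mean zero. It is nonpositive below some $r_0$ and nonnegative above it. The integrand of Eq.~(\ref{eq:interp}) therefore equals
\[
\big\langle[\varphi(r_u)-\varphi(r_0)]\,[c(u)r_u-f(r_u)]\big\rangle\le0 .
\]
It follows that $\langle\phi(\xi_s)\rangle\ge\langle\phi(\xi')\rangle$.

\emph{Step 2: the spectrum of the quadratic functional.} Diagonalizing the Gaussian quadratic form gives $\xi'=\sum_j\lambda_jZ_j$ in distribution, with $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\sum_j\lambda_j=1$.

Put $x=u(1-u)$, $t=\ln[u/(1-u)]$ and $w=\langle f(r_u)\rangle=\langle f(8xZ)\rangle$. Then $du=x\,dt$ and $x=1/[4\cosh^2(t/2)]$. The squared correlation coefficient of a bridge component at two times is $e^{-|t-t'|}$. The trace of the squared covariance operator is therefore
\[
\sum_j\lambda_j^2=\int dt\,dt'\,P(t)\,e^{-|t-t'|}P(t')\equiv(P,P),\qquad P=wx,\qquad\int P\,dt=1 .
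\]

As a function of $x$, $w$ is nondecreasing and $w/x$ is nonincreasing. So $P$ is even and nonincreasing in $|t|$, and its ratio to the probability density $P_0=6x^2$ is nondecreasing in $|t|$. Thus $P-P_0$ changes sign once in $|t|$, from negative to positive. Consequently $\int kP\,dt\le\int kP_0\,dt$ for every even function $k(t)$ that is nonincreasing in $|t|$.

A convolution of two such functions is again of this type. We may therefore apply the inequality twice, as in Birnbaum's peakedness argument \cite{Birnbaum}:
\[
\sum_j\lambda_j^2=(P,P)\le(P_0,P)\le(P_0,P_0)=72\int_{0<u<u'<1}du\,du'\,u^2(1-u')^2=\frac25 .
\]

\emph{Step 3: a comparison that is independent of $s$ and $V$.} Step 2 gives $\lambda_1\le\sqrt{2/5}<0.64$ and $\lambda_1+\lambda_2\le\sqrt{4/5}<0.90$. The sequence $\lambda$ is thus majorized by $\lambda^*=(0.64,0.26,0.10,0,\dots)$. The same is true of its normalized truncations at sufficiently high order.

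A finite sequence majorized by $\lambda^*$ is a convex combination of permutations of $\lambda^*$ \cite{MO}. The function $\lambda\mapsto\langle\phi(\sum_j\lambda_jZ_j)\rangle$ is symmetric and concave, so its value on each truncation is at least $\langle\phi(\xi_*)\rangle$. Passing to the limit proves Eq.~(\ref{eq:L1a}).

\emph{Step 4: the logarithmic moments.} The function $\lambda\mapsto\lambda^{-1}\ln(1+t\lambda/2)$ is convex and decreasing, and $\sum_j(\lambda_j^*)^2=0.4872<\frac12$. Jensen's inequality with the weights $\lambda^*_j$ gives
\[
\langle e^{-t\xi_*}\rangle=\prod_j(1+t\lambda_j^*/2)^{-2}\le(1+t/4)^{-4}.
\]
The right side is the Laplace transform of a gamma variable of shape 4 and mean one. We also have
\[
-\ln\xi=\int_0^\infty\frac{dt}{t}\big(e^{-t\xi}-e^{-t}\big),\qquad
\xi\ln\xi-\xi+1=\int_0^\infty\frac{dt}{t^2}\big[e^{-t\xi}-e^{-t}+te^{-t}(\xi-1)\big].
\]
Both moments of $\xi_*$ are therefore bounded by those of the gamma variable. These are $\ln4-\psi(4)=\epsilon_0$ and $\psi(5)-\ln4=\frac14-\epsilon_0$. \hfill$\square$

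\bigskip
\noindent\textbf{C. Proofs of Theorems 2 and 3.}
The integral over $s$ smooths the error function, which limits the effect of the fluctuations.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\kappa=\frac23$ or $\frac12$. Let $h(s)$ increase continuously from $0$ to $\infty$, with $h(s)^\kappa/s$ nonincreasing, and suppose that}
\[
\Psi(\lambda)=\int_0^\infty\frac{ds}{s^2}\,e^{-m^2s}\erf\big(\lambda h(s)\big)
\]
\emph{is finite. Then}
\begin{equation}\label{eq:L2}
\kappa\Psi\le\lambda\Psi'\le\Psi,\qquad0\le-\lambda^2\Psi''\le L_\kappa\Psi,\qquad L_{2/3}=\tfrac49,\quad L_{1/2}=\tfrac58 .
\end{equation}

\noindent\emph{Proof.} The function $\Psi$ is concave and vanishes at zero, so $\Psi''\le0$ and $\lambda\Psi'\le\Psi$. Let $s(a)$ be the inverse of $h$, and put $N(a)=\int_{s(a)}^\infty ds\,s^{-2}e^{-m^2s}$. Then
\[
\Psi(\lambda)=\frac{2\lambda}{\sqrt\pi}\int_0^\infty da\,e^{-\lambda^2a^2}N(a),\qquad
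a^\kappa N(a)=\frac{h(s)^\kappa}{s}\int_1^\infty\frac{dz}{z^2}\,e^{-m^2sz}\Big|_{s=s(a)} .
\]
The function $a^\kappa N(a)$ decreases to zero, so it is a positive superposition of step functions $\theta(a_0-a)$. It follows that $\Psi(\lambda)$ is a positive superposition of the functions $G(\lambda a_0)$, where
\[
G(x)=x^\kappa\int_0^xdt\,t^{-\kappa}e^{-t^2}=\frac{xe^{-x^2}}{1-\kappa}F_\kappa(x^2),\qquad
F_\kappa(y)=\sum_{j=0}^\infty\frac{y^j}{\big(\frac{3-\kappa}{2}\big)_j},
\]
and $(\cdot)_j$ is the rising factorial. It suffices to prove the remaining inequalities for $G$. Differentiation gives $xG'=\kappa G+xe^{-x^2}\ge\kappa G$ and
\[
-\frac{x^2G''}{G}=\kappa(1-\kappa)+(1-\kappa)\frac{2y-\kappa}{F_\kappa(y)},\qquad y=x^2 .
\]
We therefore need $F_{2/3}\ge3y-1$ and $F_{1/2}\ge(8y-2)/3$ for $y\ge0$.

Each series is bounded below by its first four terms. These form a convex function, which lies above its tangents. The tangents at $y=1.56$ and $y=1.54$, respectively, give
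\begin{align*}
F_{2/3}&\ge1+\tfrac67y+\tfrac{36}{91}y^2+\tfrac{216}{1729}y^3\ge3.003\,y-0.912,\\
F_{1/2}&\ge1+\tfrac45y+\tfrac{16}{45}y^2+\tfrac{64}{585}y^3\ge2.673\,y-0.643 .
\end{align*}
Both requirements follow. \hfill$\square$

\medskip
\noindent\emph{Bounds on $J(\delta)$.} Let $J_0(\delta)$ be Eq.~(\ref{eq:J}) with $Y$ replaced by $\bar V$. Concavity of the error function gives $J\le J_0$.

For the lower bound take $h(s)=s\bar V(s)/\sqrt{\delta+s/\gamma^2}$, so that $J_0=\frac12\alpha_sC_F\Psi(1)$. By Eq.~(\ref{eq:adm}), $\bar V$ is nondecreasing and $\bar V/s$ is nonincreasing. Lemma 2 thus applies with $\kappa=\frac12$ for every $\delta$, and with $\kappa=\frac23$ for $\delta=0$. Since $\xi_*$ does not depend on $s$, Lemma 1 gives
\[
J\ge\tfrac12\alpha_sC_F\langle\Psi(\xi_*)\rangle .
\]

Let $\ell=\Psi'(1)/\Psi(1)$, which lies in $[\frac12,1]$. Concavity gives $\Psi(\lambda)\le\Psi(1)(1-\ell+\ell\lambda)$. Together with Eq.~(\ref{eq:L2}), this shows that
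\[
\Psi(\lambda)+L_\kappa\Psi(1)\big[-(1-\ell)\ln\lambda+\ell\lambda\ln\lambda\big]
\]
is convex. Jensen's inequality and Eq.~(\ref{eq:L1b}) then give
\[
\frac{\langle\Psi(\xi_*)\rangle}{\Psi(1)}\ge1-L_\kappa\Big[(1-\ell)\epsilon_0+\ell\Big(\frac14-\epsilon_0\Big)\Big]\ge1-\frac{L_\kappa}{8}.
\]
The last step uses $\epsilon_0>\frac18$ and $\ell\ge\frac12$. We have proved
\begin{equation}\label{eq:Jbounds}
\tfrac{17}{18}J_0(0)\le J(0)\le J_0(0),\qquad\tfrac{59}{64}J_0(\delta)\le J(\delta)\le J_0(\delta).
\end{equation}

\noindent\emph{Proof of Theorem 2.} The first part of Eq.~(\ref{eq:Jbounds}) is Eq.~(\ref{eq:main}). For almost every path, $h(s)=\sqrt s\,Y(s)$ satisfies the conditions of Lemma 2 with $\kappa=\frac23$. Setting $\lambda=\gamma$ and averaging $\frac23\Psi\le\lambda\Psi'\le\Psi$ over paths gives Eq.~(\ref{eq:slope}). \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 3.} For $a>0$,
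\[
\omega\coth(a\omega)=\frac1a+\frac2a\sum_{j=1}^\infty\frac{\omega^2}{\omega^2+(\pi j/a)^2}.
\]
As a function of $\omega^2$, this is positive and has a completely monotone derivative. The same holds for the denominator of Eq.~(\ref{eq:chi}). The reciprocal of such a function is completely monotone, and is therefore the Laplace transform of a positive measure \cite{SSV}:
\[
\chi(\omega)=\int_0^\infty\Pi(d\delta)\,e^{-\delta\omega^2},\qquad\int_0^\infty\Pi(d\delta)=\nu(1-\nu T).
\]
Hence $\Phi=\int\Pi(d\delta)J(\delta)$ and $\Phi_0=\int\Pi(d\delta)J_0(\delta)$. The second part of Eq.~(\ref{eq:Jbounds}) completes the proof. \hfill$\square$

\bigskip
\noindent\textbf{D. Closed forms.}
\emph{HTL potential.} Writing Eq.~(\ref{eq:HTL}) as a superposition of Gaussians gives
\[
V(b)=\alpha_sC_AT\int_0^\infty\frac{dt}{t}\,(1-e^{-t})\big(1-e^{-m_D^2b^2/4t}\big).
\]
This is of order $b^2\ln(1/b)$ at small $b$, and so it is admissible. With $y=m_D^2su(1-u)$, the path average of the last factor is $1-t^2/(t+y)^2$. The remaining integral is
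\[
\int_0^\infty dt\,(1-e^{-t})\Big[\frac1t-\frac1{t+y}+\frac{y}{(t+y)^2}\Big]=\ln y+\gamma_E+(1+y)e^yE_1(y).
\]
Thus $\bar V(s)=\alpha_sC_AT\,U(m_D^2s)$, which gives Eqs.~(\ref{eq:rho0}) and (\ref{eq:U}).

\medskip
\emph{Single scattering.} Linearizing Eq.~(\ref{eq:exact}) gives $W_1=\alpha_sC_F\gamma\pi^{-1/2}\int ds\,s^{-3/2}e^{-m^2s}\bar V(s)$. With $x=u(1-u)$, the Bessel function in Eq.~(\ref{eq:V}) has the average $(1-q^2sx)e^{-q^2sx}$. Integrating over $s$ and then over $u$, we obtain
\begin{align}
W_1&=\alpha_sC_F\gamma\int\frac{d^2q}{(2\pi)^2}C(q)\int_0^1du\Big[3\sqrt{m^2+q^2x}-\frac{m^2}{\sqrt{m^2+q^2x}}-2m\Big]\nonumber\\
&=\alpha_sC_F\gamma\int\frac{d^2q}{(2\pi)^2}C(q)\Big[\Big(\frac{3q}{4}+\frac{m^2}{q}\Big)\arctan\frac{q}{2m}-\frac m2\Big].
\end{align}
This is the soft-gluon form of the first-order loss studied in Ref.~\cite{DH}. For the HTL kernel put $q=2mt$ and $\beta=m_D/2m=1/\sqrt2$. Partial fractions give
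\[
\frac{c_1}{\sqrt2}=\int_0^\infty\frac{\beta^2\,dt}{t(t^2+\beta^2)}\Big[\Big(3t+\frac1t\Big)\arctan t-1\Big]
=1-\ln\beta+\frac{3\beta^2-1}{\beta}\int_0^\infty\frac{\arctan\beta z}{1+z^2}\,dz .
\]
The last integral vanishes at $\beta=0$ and has the derivative $-\ln\beta/(1-\beta^2)$. It therefore equals $\sum_{j\ge0}\beta^{2j+1}/(2j+1)^2-\ln\beta\,{\rm artanh}\,\beta$, and Eq.~(\ref{eq:c1}) follows.

\medskip
\emph{Harmonic potential.} Here $Y(s)=\hat qs\,\xi/3$ with $\xi=\sum_{j\ge1}6Z_j/(\pi j)^2$. The connection between this variable and the zeta function is classical \cite{BPY}. For $m\to0$ we use $\int_0^\infty ds\,s^{-2}\erf(as^{3/2})=a^{2/3}\Gamma(\frac16)/\sqrt\pi$, which gives
\[
W_0=\frac{\Gamma(1/6)}{2\sqrt\pi\,3^{2/3}}\,\alpha_sC_F(\hat q\gamma)^{2/3},\qquad W=W_0\,\langle\xi^{2/3}\rangle .
\]
The Laplace transform of $\xi$ is $\langle e^{-t\xi}\rangle=y^2/\sinh^2y$ with $y^2=3t$. For $0<z<2$,
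\[
\int_0^\infty dy\,y^{z-1}\big(\sinh^{-2}y-y^{-2}\big)=2^{2-z}\Gamma(z)\zeta(z-1).
\]
Taking $z=\frac23$, we find
\[
\langle\xi^{2/3}\rangle=\frac{2}{3\Gamma(1/3)}\int_0^\infty\frac{dt}{t^{5/3}}\big(1-\langle e^{-t\xi}\rangle\big)
=-\frac{2^{10/3}\,\Gamma(2/3)}{3^{1/3}\,\Gamma(1/3)}\,\zeta\Big(-\frac13\Big)=0.9797 .
\]
The duplication formula $\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\sqrt\pi\,\Gamma(\frac13)$ now gives Eq.~(\ref{eq:deep}).

This value can be checked without the path representation. Summing Eq.~(\ref{eq:rate}) over oscillator states gives a spectrum of Migdal's form \cite{Migdal},
\[
\omega I(\omega)=\frac{\alpha_sC_F\,\omega}{\pi\gamma^2}\,{\rm Im}\Big[\psi(1+a)-\ln a-\frac1{2a}\Big],\qquad
a=\frac{e^{i\pi/4}(\omega/\gamma)^{3/2}}{\sqrt{8\gamma\hat q}} .
\]
Integrating it with Binet's formula for $\psi$ gives the coefficient $\frac83\Gamma(\frac43)\zeta(\frac43)/(2\pi)^{4/3}$. By the functional equation of the zeta function, this equals $-\frac83\zeta(-\frac13)$.

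\begin{thebibliography}{99}
\bibitem{Source} M. Rahimi Nezhad, F. Taghavi-Shahri, S. Mehrabi Pari and K. Javidan, arXiv:2307.06168.
\bibitem{Bjorken} J. D. Bjorken, FERMILAB-PUB-82-059-THY (1982).
\bibitem{TG} M. H. Thoma and M. Gyulassy, Nucl. Phys. B \textbf{351}, 491 (1991).
\bibitem{BT} E. Braaten and M. H. Thoma, Phys. Rev. D \textbf{44}, R2625 (1991).
\bibitem{MT} G. D. Moore and D. Teaney, Phys. Rev. C \textbf{71}, 064904 (2005).
\bibitem{PP} S. Peign\'e and A. Peshier, arXiv:0802.4364.
\bibitem{DS1} J. F. Du Plessis and B. Scheihing-Hitschfeld, arXiv:2604.21895.
\bibitem{DS2} J. F. Du Plessis and B. Scheihing-Hitschfeld, arXiv:2610.03863.
\bibitem{JP} G. Jackson and S. Peign\'e, arXiv:2604.25997.
\bibitem{PS} S. Peign\'e and A. V. Smilga, arXiv:0810.5702.
\bibitem{BDMPS} R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peign\'e and D. Schiff, Nucl. Phys. B \textbf{483}, 291 (1997).
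\bibitem{Zakharov} B. G. Zakharov, JETP Lett. \textbf{63}, 952 (1996).
\bibitem{AMY1} P. Arnold, G. D. Moore and L. G. Yaffe, JHEP \textbf{06}, 030 (2002).
\bibitem{DH} M. Djordjevic and U. Heinz, arXiv:0705.3439.
\bibitem{Migdal} A. B. Migdal, Phys. Rev. \textbf{103}, 1811 (1956).
\bibitem{ASW} N. Armesto, C. A. Salgado and U. A. Wiedemann, arXiv:hep-ph/0312106.
\bibitem{MehtarTani} Y. Mehtar-Tani, JHEP \textbf{07}, 057 (2019).
\bibitem{BMT} J. Barata and Y. Mehtar-Tani, arXiv:2004.02323.
\bibitem{Blok} B. Blok, arXiv:2002.11233.
\bibitem{CG} S. Caron-Huot and C. Gale, Phys. Rev. C \textbf{82}, 064902 (2010).
\bibitem{AAD} C. Andres, L. Apolin\'ario and F. Dominguez, JHEP \textbf{07}, 114 (2020).
\bibitem{LMS} M. Leit\~ao, J. G. Milhano and A. Soto-Ontoso, arXiv:2606.26039.
\bibitem{Calvo} M. Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{DK} Yu. L. Dokshitzer and D. E. Kharzeev, Phys. Lett. B \textbf{519}, 199 (2001).
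\bibitem{GW} M. Gyulassy and X.-N. Wang, Nucl. Phys. B \textbf{420}, 583 (1994).
\bibitem{AGZ} P. Aurenche, F. Gelis and H. Zaraket, JHEP \textbf{05}, 043 (2002).
\bibitem{BDMS} R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP \textbf{09}, 033 (2001).
\bibitem{RSW} K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, arXiv:2504.21139.
\bibitem{AMY2} P. Arnold, G. D. Moore and L. G. Yaffe, JHEP \textbf{01}, 030 (2003).
\bibitem{AZ} P. Aurenche and B. G. Zakharov, arXiv:0907.1918.
\bibitem{BFLM} B. B. Brandt, A. Francis, M. Laine and H. B. Meyer, arXiv:1404.2404.
\bibitem{MS} A. M\"uller and M. Scarsini, Math. Oper. Res. \textbf{26}, 723 (2001).
\bibitem{Birnbaum} Z. W. Birnbaum, Ann. Math. Statist. \textbf{19}, 76 (1948).
\bibitem{MO} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, 2011).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. (De Gruyter, 2012), Chapters 1 and 3.
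\bibitem{BPY} P. Biane, J. Pitman and M. Yor, Bull. Amer. Math. Soc. \textbf{38}, 435 (2001).
\end{thebibliography}

\end{document}
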